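\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{as}{Assumption}[section]
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Sharp weak convergence rates of the finite element method for
stochastic partial differential equations with one-sided Lipschitz drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

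\begin{abstract}
We determine the weak order of the piecewise linear finite element method for
parabolic stochastic partial differential equations (SPDEs) on an interval,
with a one-sided Lipschitz drift of arbitrary polynomial growth. For additive
noise of spatial regularity $\beta<1$ the error is $O(h^{2\beta})$, with no
loss in the exponent and no commutativity assumption. The expected bound
$O(h^2)$ for trace-class noise is false: the sharp rate is
$h^2\log\log(1/h)$. For multiplicative space-time white noise with a nonlinear
Nemytskii coefficient the order is exactly one. The matching lower bounds hold
for every approximation with values in the finite element space. Away from the
trace-class endpoint, the upper bounds for additive noise extend to dimensions
two and three.
\end{abstract}

\noindent\textbf{AMS subject classifications.} 60H35, 60H15, 65M15, 65M60.

\section{Introduction}

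For SPDEs with non-globally Lipschitz drift, such as the stochastic
Allen--Cahn equation, the weak order of a spatial approximation is expected to
be twice its strong order. Cui and Hong \cite{CH19} proved this for the finite
element method up to an arbitrarily small loss. Later work with additive noise
treats fully discrete spectral schemes \cite{CGW19,CHS18,JW25} and fully
discrete finite element schemes over long times \cite{QW26}. The finite element
estimates in \cite{CH19,QW26} both lose an $\epsilon$ in the exponent, and the
classical estimate for the linear equation \cite{GKL09} loses a logarithm. The
purpose of this article is to find the exact rates.

Let $\OO=(0,L)$, $\HH=L^2(\OO)$, and let $-A$ be the Dirichlet Laplacian. We
consider
\begin{equation}\label{spde}
dX+AX\,dt=f(X)\,dt+g(X)\,dW(t),\quad t\in[0,T],\qquad X(0)=X_0,
\end{equation}
where $W$ is a generalized $Q$-Wiener process, $f$ and $g$ act pointwise, and
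$f'$ is bounded above. The finite element approximation solves
\begin{equation}\label{fem}
dX^h+A_hX^h\,dt=P^hf(X^h)\,dt+P^hg(X^h)\,dW(t),\qquad X^h(0)=P^hX_0 .
\end{equation}
For a test function $\phi$ with bounded first and second derivatives, put
\[
\operatorname{err}_h(\phi)=\big|\E[\phi(X(T))-\phi(X^h(T))]\big|,
\qquad \ell_h=\log\log(\mathrm e^3/h).
\]
Suppose that $g\equiv1$, that $Q$ is bounded and that
$A^{(\beta-1)/2}Q^{1/2}$ is Hilbert--Schmidt for some $\beta\in(0,1]$. The main
theorem of \cite{CH19} gives $\operatorname{err}_h(\phi)\le Ch^{2\gamma}$ for
$\gamma<\beta$, provided that $f$ has growth of degree less than five and that
$Q$ commutes with $A$ when $\beta\le\frac12$. Qi and Wang \cite{QW26} obtain the
order $2\gamma$, $\gamma<\min(\beta,1)$, in dimensions $d\le3$, for polynomial
$f$ that is cubic if $d=3$.

Our first result removes the loss and both restrictions of \cite{CH19}. For
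$f$ of any polynomial growth and any bounded $Q$, Theorem~\ref{add} gives
\begin{equation}\label{main}
\operatorname{err}_h(\phi)\le C
\begin{cases}
h^{\max(2\beta,1)}, & \beta<1,\\
h^2\ell_h, & \beta=1,\\
h^2, & \beta>1 .
\end{cases}
\end{equation}
Theorem~\ref{low} shows that each line is optimal, uniformly over the unit ball
of test functions. In particular, there are a trace-class $Q$ and a fixed $\phi$
for which the weak error is not $O(h^2)$, even though $f=0$. The factor $\ell_h$
is the norm of triangular truncation on about $\log(1/h)$ dyadic frequency
bands; compare \cite{KP70}. Theorem~\ref{high} gives the rates $h^{2\beta}$ and
$h^2$ in dimensions two and three, again for any polynomial growth.

Our second result concerns multiplicative space-time white noise, which was
left aside in \cite{CH19}. For $Q=I$ and a nonlinear Lipschitz function $g$,
Theorem~\ref{mul} gives
\[
\operatorname{err}_h(\phi)\le Ch .
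\]
This is optimal for every such equation with $\inf|g|>0$. The earlier finite
element results for this noise require the diffusion operator to be affine up
to a smoothing term \cite{AL16}, or Lipschitz on a negative Sobolev space
\cite{ZZZC25}. Nonlinear Nemytskii coefficients have been treated for time
discretization with Lipschitz drift \cite{BD18}, and for spectral approximation
of the Allen--Cahn equation with trace-class noise \cite{ZZC26}; see also
\cite{CJK19,CLW26} for related results with multiplicative noise. As far as we
know, the exact order one is new even for Lipschitz $f$.

The proofs do not use the Kolmogorov equation. We insert the numerical
coefficients into the exact mild formula, as in \cite{JK21}, and use that the
resulting defect is smaller by a factor $h$ in a negative norm. Negative norms
also underlie the higher strong rates in \cite{DGK24,AGK26}, and other weak
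error analyses without the Kolmogorov equation appear in \cite{AKL16,BHS16}. As
in \cite{QW26}, moment bounds come from a comparison with the exact semigroup.
The endpoint $\beta=1$ requires a paraproduct estimate. For multiplicative
noise, the second variation of the solution is too singular to be estimated
directly, a difficulty analyzed in \cite{BD18}. We replace it by an identity
that follows from the invariance of white noise under adapted rotations.

We do not treat time discretization, bounds uniform in $T$, or colored
multiplicative noise, and the exact trace-class rate remains open for $d\ge2$.

The article is organized as follows. Section~\ref{sec2} contains the
assumptions and the deterministic estimates. Section~\ref{sec3} gives the a
priori estimate and the error decomposition. The upper bounds are proved in
Section~\ref{sec4} and the lower bounds in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

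We write $\|\cdot\|$ for the norm of $\HH$ and for the operator norm on $\HH$,
and $\|\cdot\|_\infty$ for the norm of $L^\infty(\OO)$. The trace class and the
Hilbert--Schmidt class are $\LL_1$ and $\LL_2$. Let $(\lambda_k,e_k)$ be the
eigensystem of $A$, $S(t)=\mathrm e^{-tA}$, and $\|v\|_{\HH^r}=\|A^{r/2}v\|$ for
$r\in\R$. The norm of $L^q(\Omega;V)$ is $|\cdot|_{q,V}$, and $V$ is omitted
when it is $\R$ or $\HH$. Estimates involving $q$ hold for every
$q\in[2,\infty)$. The positive constants $C,c_0$ may depend on $q$ and on the
bounds in the assumptions, but not on $h$. We assume $h^2\le\min(1,T)$.

The kernel $p_t$ of $S(t)$ is symmetric and satisfies, for $1\le r\le\infty$,
\begin{equation}\label{heat}
\begin{gathered}
0\le p_t\le Ct^{-1/2},\qquad \int_\OO p_t(\xi,\zeta)\,d\zeta\le1,\qquad
\int_0^\infty\|p_t(\xi,\cdot)-p_t(\xi',\cdot)\|^2dt\le|\xi-\xi'|,\\
\|\partial_\xi p_t(\xi,\cdot)\|_{L^r}+\|\partial_\zeta p_t(\xi,\cdot)\|_{L^r}
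\le Ct^{-1+1/(2r)} .
\end{gathered}
\end{equation}
We abbreviate $(S*a)(t)=\int_0^tS(t-s)a(s)\,ds$ and
$(S\diamond r)(t)=\int_0^tS(t-s)r(s)\,dW(s)$, and use the same notation for
other operator families. For bounded $Q$, the Burkholder inequality gives
\begin{equation}\label{bdg}
|(S\diamond r)(t,\xi)|_q^2\le C\int_0^t\!\int_\OO
p_{t-s}(\xi,\zeta)^2|r(s,\zeta)|_q^2\,d\zeta\,ds,
\end{equation}
and likewise for other kernels.

\subsection{Main assumptions}

\begin{as}\label{as1}
The initial value $X_0\in L^\infty(\OO)$ is deterministic,
$f,g\in\mathcal C^2(\R)$, and for some $L_f,K>0$,
\[
|f(0)|\le L_f,\qquad f'\le L_f,\qquad |g'|\le L_f,\qquad
|f''(v)|+|g''(v)|\le L_f(1+|v|)^K .
\]
\end{as}

\begin{as}\label{as2}
The operator $Q$ is bounded, self-adjoint and nonnegative, and for some
$\beta\in[\frac12,1]$,
\begin{equation}\label{noise}
\|(A+\tau^{-1})^{-1/2}Q^{1/2}\|_{\LL_2}^2\le C\tau^\beta,\qquad 0<\tau\le T .
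\end{equation}
Either $g\equiv1$, or $Q=I$ and $\beta=\frac12$.
\end{as}

Every bounded $Q$ satisfies \eqref{noise} with $\beta=\frac12$. Since
$(\lambda+\tau^{-1})^{-1}\le\lambda^{\beta-1}\tau^\beta$, condition
\eqref{noise} also follows from $A^{(\beta-1)/2}Q^{1/2}\in\LL_2$. For $\beta=1$
it means that $\tr Q<\infty$.

\begin{as}\label{as3}
The function $\phi\in\mathcal C^2(\HH)$ has bounded first and second
derivatives. Moreover, $g$ is bounded, or $\phi$ is bounded, or
$vf(v)\le C-c_0|v|^{2+\delta}$ for some $\delta>0$.
\end{as}

The last sentence imposes nothing for additive noise or for the Allen--Cahn
drift.

\subsection{Finite element method}

Let $V_h\subset\HH^1$ be the space of continuous piecewise linear functions on
a quasi-uniform mesh of size $h$. Let $P^h$ be the orthogonal projection onto
$V_h$, $A_h$ the discrete Laplacian, and $I_h$ the nodal interpolation. Put
\[
S^h(t)=\mathrm e^{-tA_h}P^h,\qquad G^h(t)=S^h(t)-S(t),\qquad
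\Lambda=(A+h^{-2})^{1/2}.
\]
Then $\|\Lambda^{-1}\|\le h$, $\|A^{1/2}\Lambda^{-1}\|\le1$ and
$\|\Lambda^{-1}Q^{1/2}\|_{\LL_2}\le Ch^\beta$, and the inverse inequality gives
$\|\Lambda P^h\|\le Ch^{-1}$. We use the following known estimates
\cite{Tho06,Kru14,CLT94,TW83}, where $0\le r\le r'\le2$:
\begin{gather}
\|S^h(t)\|_{\LL(L^\infty)}\le C,\qquad \|A^{1/2}S^h(t)\|\le Ct^{-1/2},\qquad
\int_0^\infty\|S^h(t)v\|_{\HH^1}^2dt=\tfrac12\|P^hv\|^2,\label{stab}\\
\|G^h(t)v\|\le Ch^{r'}t^{-(r'-r)/2}\|v\|_{\HH^r},\qquad
\|G^h(t)\Lambda\|\le Cht^{-1}.\label{Gh}
\end{gather}
Since $G^h(t)$ is self-adjoint and $\|v\|_\infty^2\le\|v\|\|v\|_{\HH^1}$, they
imply
\begin{equation}\label{sup}
\|S^h(t)\|_{\LL(\HH,L^\infty)}\le Ct^{-1/4},\qquad
\|G^h(t)\|_{\LL(\HH,L^\infty)}\le C\min(t^{-1/4},h^{3/2}t^{-1}).
\end{equation}
The last norm and its square both have integral at most $Ch$ over $(0,T)$.

The elliptic error operator $\EE=A^{-1}-A_h^{-1}P^h$ satisfies
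$0\le\EE\le A^{-1}$ and $\|\EE\|\le Ch^2$. Splitting the spectrum of $A$ at
$h^{-2}$ gives $\|\EE^{1/2}v\|\le C\|\Lambda^{-1}v\|$, and therefore
\begin{equation}\label{ell}
\|\Lambda\EE\Lambda\|\le C,\qquad \|\EE\Lambda\|\le Ch .
\end{equation}
For a bounded operator $B$, we define two operators by their matrices in the
basis $(e_k)$:
\[
\TT(B)_{kl}=\frac{\lambda_k}{\lambda_k+\lambda_l}B_{kl},\qquad
\NN(B)_{kl}=\frac{\sqrt{\lambda_k\lambda_l}}{\lambda_k+\lambda_l}B_{kl}.
\]
As bilinear forms, $\TT(B)=\int_0^\infty AS(s)BS(s)\,ds$ and
$\NN(B)=\int_0^\infty A^{1/2}S(s)BA^{1/2}S(s)\,ds$. The Cauchy--Schwarz
inequality gives $\|\NN(B)\|\le\frac12\|B\|$. The triangular part $\TT(B)$ can
be unbounded, but this does not happen for $B=\EE$.

\begin{lm}\label{para}
We have $\|\TT(\EE)\Lambda\|\le Ch$.
\end{lm}

\begin{proof}
In one dimension $\EE=(I-I_h)A^{-1}$. Thus $\EE v$ solves $-w''=v$ on each
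cell, with zero values at the nodes. Put $m=\EE1$, so that $0\le m\le h^2/8$.
The Green function of a cell is nonnegative, so on that cell
$|\EE v-mv|\le m\int_{\rm cell}|v'|$. Hence
$\|(\EE-m)v\|\le Ch^3\|v\|_{\HH^1}$.

We use the Coifman--Meyer theorem \cite{CM78,GT02}, transferred to the torus by
\cite{BV03}: if $\varsigma\in\mathcal C^\infty(\R^2\setminus\{0\})$ is
homogeneous of degree zero, then for trigonometric polynomials $v,w$ of mean
zero,
\[
\Big\|\sum_{k,l}\varsigma(k,l)\widehat w(k)\widehat v(l)
\mathrm e^{i(k+l)\cdot}\Big\|_{L^1}\le C\|v\|_{L^2}\|w\|_{L^2}.
\]
Apply this with $\varsigma=k^2/(k^2+l^2)$ to the odd periodic extensions of
$v,w$. It gives $|\la\TT(m)v,w\ra|\le C\|m\|_\infty\|v\|\|w\|$, where $m$ acts
by multiplication. Now write
\[
\TT(\EE)\Lambda=\int_0^{h^2}AS(s)\EE\Lambda S(s)\,ds
+\int_{h^2}^\infty AS(s)(\EE-m)S(s)\Lambda\,ds+S(h^2)\TT(m)S(h^2)\Lambda .
\]
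By \eqref{ell}, the first integrand has norm at most $Cs^{-1/2}$. Since
$\|S(s)\Lambda\|\le Ch^{-1}$ for $s\ge h^2$, the second has norm at most
$Ch^2s^{-3/2}$, and the last term has norm at most $Ch$.
\end{proof}

For $z=iy$ with $y\in\R$, the operators $J=(I+zA^{-1})^{-1}$ and
$J_h=(I+zA_h^{-1}P^h)^{-1}$ are contractions, and $J_h-J=zJ\EE J_h$. The Laplace
transform $\widehat G(z)=(z+A_h)^{-1}P^h-(z+A)^{-1}$ of $G^h$ therefore
satisfies
\begin{equation}\label{lap}
\widehat G=-J_h\EE J=\widehat G_1+zJ\EE\widehat G,\qquad
\widehat G_1:=-J\EE J .
\end{equation}

\begin{lm}\label{square}
For $v\in\HH$,
\[
\int_0^\infty\|G^h(t)v\|^2dt\le C\|\Lambda^{-1}v\|^2,\qquad
\int_0^\infty\|G^h(t)v\|_{\HH^{-1}}^2dt\le Ch^2\|\Lambda^{-1}v\|^2 .
\]
\end{lm}

\begin{proof}
We use Plancherel's theorem and the identity
$\int_\R\|A^{1/2}(iy+A)^{-1}w\|^2dy=\pi\|w\|^2$. Suppose first that $v$ involves
only eigenvalues $\lambda_k\le h^{-2}$. Then \eqref{lap} and
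$\|\EE A^{1/2}\|\le Ch$ bound the first integral by $Ch^2\|v\|^2$. If $v$
involves only $\lambda_k>h^{-2}$, then
\[
\int_0^\infty(\|S^h(t)v\|^2+\|S(t)v\|^2)\,dt
=\tfrac12\la(A_h^{-1}P^h+A^{-1})v,v\ra\le2\|\Lambda^{-1}v\|^2 .
\]
This proves the first estimate. For the second, we use the identity
\[
\frac{a^{1/2}b}{(z+a)(z+b)}=\frac{a^{1/2}}{z+a}\,\frac b{a+b}
+\frac{a-z}{a+z}\,\frac{\sqrt{ab}}{a+b}\,\frac{b^{1/2}}{z+b}.
\]
With $\TT'(\EE)=\EE-\TT(\EE)$, it reads
\[
-A^{-1/2}\widehat G_1=A^{1/2}(z+A)^{-1}\TT'(\EE)
+(A-z)(A+z)^{-1}\NN(\EE)A^{1/2}(z+A)^{-1}.
\]
The operator $(A-z)(A+z)^{-1}$ is unitary. By \eqref{ell},
$\|\NN(\EE)\Lambda\|\le Ch$ and $\|A^{-1/2}zJ\EE\|\le\|A^{1/2}\EE\|\le Ch$.
Together with \eqref{lap} and the first estimate, this yields
\begin{equation}\label{neg}
\int_0^\infty\|G^h(t)v\|_{\HH^{-1}}^2dt
\le C\|\TT'(\EE)v\|^2+Ch^2\|\Lambda^{-1}v\|^2 .
\end{equation}
Lemma~\ref{para} and \eqref{ell} complete the proof.
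\end{proof}

The next lemma produces the iterated logarithm.

\begin{lm}\label{loglog}
For every bounded operator $B$,
$\big\|\int_0^TG^h(s)BS(s)\,ds\big\|\le Ch^2\ell_h\|B\|$.
\end{lm}

\begin{proof}
Let $\|B\|=1$. By \eqref{Gh}, extending the integral to $(0,\infty)$ changes it
by $O(h^2)$. By Parseval's identity it then equals
$\frac1{2\pi}\int_\R\widehat G(iy)B(A-iy)^{-1}dy$. From \eqref{ell} and
\eqref{lap} we get $\|\widehat G\|+\|\widehat G_1\|\le C\min(h^2,|y|^{-1})$, and
then $\|\widehat G-\widehat G_1\|\le C\min(|y|h^4,|y|^{-1})$. Replacing
$\widehat G$ by $\widehat G_1$ thus costs another $O(h^2)$.

By residues, the resulting operator has entries
$-\sum_l\frac{ab}{(a+c)(b+c)}\EE_{kl}B_{ln}$, where
$(a,b,c)=(\lambda_k,\lambda_l,\lambda_n)$. We have
\[
\frac{ab}{(a+c)(b+c)}=\frac a{a+c}\,\frac b{a+b}+\frac a{a+b}\,\frac b{b+c}
-2\,\frac{\sqrt{ac}}{a+c}\,\frac{\sqrt{ab}}{a+b}\,\frac{\sqrt{bc}}{b+c}.
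\]
With $N=\TT(\EE)$, the operator is therefore the negative of
\begin{equation}\label{three}
\TT(N^*B)+N\TT(B)-2\NN\big(\NN(\EE)\NN(B)\big).
\end{equation}
The last term is $O(h^2)$. For $0<\epsilon\le\frac12$, Mellin inversion gives
\[
\frac{x}{1+x}=\frac{x^\epsilon}2\int_\R
\frac{x^{i\omega}\,d\omega}{\sin\pi(\epsilon+i\omega)},\qquad
\int_\R\frac{d\omega}{|\sin\pi(\epsilon+i\omega)|}\le C\log\frac1\epsilon .
\]
Put $\TT_\epsilon(B)=\frac12\int_\R A^{i\omega}BA^{-i\omega}\,
d\omega/\sin\pi(\epsilon+i\omega)$, so that
$\|\TT_\epsilon(B)\|\le C\log(1/\epsilon)\|B\|$. The first two terms of
\eqref{three} equal
\[
\TT_\epsilon(A^\epsilon N^*BA^{-\epsilon})\qquad\text{and}\qquad
NA^\epsilon\TT_\epsilon(B)A^{-\epsilon}.
\]
Lemma~\ref{para} gives
$\|NA^\epsilon\|\le Ch\|\Lambda^{-1}A^\epsilon\|\le Ch^{2-2\epsilon}$. It
remains to take $\epsilon=1/\log(\mathrm e^3/h)$.
\end{proof}

\section{A priori estimate and error decomposition}\label{sec3}

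Assumptions~\ref{as1}--\ref{as3} are in force in this section.

\subsection{A priori estimate}

\begin{lm}\label{fact}
Let $\mathsf S$ be $S$ or $S^h$. For $q>12$ and predictable $r$,
\[
\E\sup_{s\le t}\|(\mathsf S\diamond r)(s)\|_\infty^q
\le C\int_0^t\sup_\xi|r(s,\xi)|_q^q\,ds .
\]
\end{lm}

\begin{proof}
The factorization formula \cite{DZ14} gives
$(\mathsf S\diamond r)(t)=C\int_0^t(t-s)^{-7/8}\mathsf S(t-s)Z(s)\,ds$, where
$Z(s)=\int_0^s(s-u)^{-1/8}\mathsf S(s-u)r(u)\,dW(u)$. By \eqref{bdg} and
\eqref{sup},
\[
|Z(s,\xi)|_q^2\le C\int_0^s(s-u)^{-3/4}\sup_\zeta|r(u,\zeta)|_q^2\,du .
\]
Interpolating between \eqref{stab} and \eqref{sup} gives
$\|\mathsf S(t)\|_{\LL(L^q,L^\infty)}\le Ct^{-1/(2q)}$. H\"older's inequality in
time now proves the claim, since $\frac78+\frac1{2q}<1-\frac1q$.
\end{proof}

\begin{lm}\label{max}
Let $a$ be bounded on $(0,t)\times\OO$, $y=S*a$ and $\kappa\ge0$. If
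$a\operatorname{sgn}y\le L_f(|y|+\kappa)$ wherever $|y|>\kappa$, then
$\sup_{s\le t}\|y(s)\|_\infty\le\kappa\mathrm e^{2L_ft}$.
\end{lm}

\begin{proof}
Let $u=(y-\kappa\mathrm e^{2L_fs})^+$. Testing $\partial_sy+Ay=a$ with $u$ gives
$\frac12\frac d{ds}\|u\|^2\le L_f\|u\|^2$, so $u=0$. The same argument applies
to $-y$.
\end{proof}

Fix $\chi\in\mathcal C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-1,1]$. For $R\ge1$ put $f_R(v)=f(0)+\int_0^vf'(u)\chi(u/R)\,du$, and define
$g_R$ in the same way. These functions are bounded and Lipschitz, and
$|f_R|\le CR^{K+2}$. After enlarging $L_f$, they satisfy Assumption~\ref{as1}
uniformly in $R$. Let $X_R$ and $X_R^h$ solve \eqref{spde} and \eqref{fem} with
these coefficients.

\begin{prop}\label{apriori}
We have $\E\sup_{t\le T}\|X_R(t)\|_\infty^q\le C$ uniformly in $R$. If
$R=h^{-1/(K+2)}$, then also $\E\sup_{t\le T}\|X_R^h(t)\|_\infty^q\le C$.
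\end{prop}

\begin{proof}
Write $X_R^h=y+w$, where
\[
y=S*f_R(X_R^h),\qquad w=S^hX_0+G^h*f_R(X_R^h)+S^h\diamond g_R(X_R^h).
\]
The first term of $w$ is uniformly bounded by \eqref{stab}. So is the second, by
\eqref{sup} and $|f_R|\le Ch^{-1}$. Let $\kappa=1+\sup_{s\le t}\|w(s)\|_\infty$.
Where $|y|>\kappa$, the functions $y+w$ and $y$ have the same sign, so
$f_R(y+w)\operatorname{sgn}y\le L_f(|y|+\kappa)$. Lemma~\ref{max} gives
\[
\sup_{s\le t}\|X_R^h(s)\|_\infty
\le C\Big(1+\sup_{s\le t}\|(S^h\diamond g_R(X_R^h))(s)\|_\infty\Big).
\]
We conclude by Lemma~\ref{fact}, the linear growth of $g_R$ and Gronwall's
inequality. For $X_R$ the term with $G^h$ is absent, so $R$ is arbitrary.
\end{proof}

The processes $X_R$ agree until their supremum norm reaches $R$. They therefore
define the unique mild solution $X$ of \eqref{spde} with bounded paths, and
$\E\sup_t\|X(t)\|_\infty^q\le C$. For $R=h^{-1/(K+2)}$, Markov's inequality shows
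that $X=X_R$ and $X^h=X_R^h$ outside an event of probability $O(h^n)$, for every
$n$.

This event contributes $O(h^2)$ to the weak error. That is clear if $\phi$ is
bounded. In the other two cases of Assumption~\ref{as3} we have
$2vf(v)+Ch^{-1}g(v)^2\le C(v^2+h^{-n_0})$ for some $n_0$. Since
$\|P^hg(v)Q^{1/2}\|_{\LL_2}^2\le Ch^{-1}\|g(v)\|^2$ by the inverse inequality,
It\^o's formula gives $\E\|X^h(T)\|^2\le Ch^{-n_0}$, and the Cauchy--Schwarz
inequality applies.

\emph{Until the end of Section~\ref{sec4} we therefore replace $f,g$ by
$f_R,g_R$ with this $R$, and drop the index.} The derivatives $f',g'$ now have
compact support, but no constant will depend on the size of that support.

\subsection{Error decomposition}

Put $\widetilde X=SX_0+S*f(X^h)+S\diamond g(X^h)$. Then $X^h-X=Y+\rho$, where
\begin{align}
Y&=\widetilde X-X=S*\big(f(X^h)-f(X)\big)+S\diamond\big(g(X^h)-g(X)\big),
\label{Y}\\
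\rho&=X^h-\widetilde X=G^hX_0+G^h*f(X^h)+G^h\diamond g(X^h)
=:\rho^0+\rho^f+\rho^W.\notag
\end{align}
From now on, $M$ denotes a generic random variable that is bounded by a
polynomial in the space-time suprema of $|X|$, $|X^h|$ and $|\widetilde X|$. By
Proposition~\ref{apriori} and Lemma~\ref{fact}, all moments of $M$ are bounded
uniformly in $h$.

\begin{lm}\label{defect}
For $t\le T$ and $\xi\in\OO$,
\begin{gather}
|\rho^W(t)|_q\le Ch^\beta,\qquad |\rho^W(t)|_{q,\HH^{-1}}\le Ch^{1+\beta},
\qquad |\rho^W(t,\xi)|_q\le Ch^{1/2},\label{rW}\\
\|\rho^f(t)\|_\infty\le Mh,\qquad \|\rho^f(t)\|_{\HH^{-1}}\le Mh^2,\label{rf}\\
|X^h(t)-S^h(t)X_0|_{q,\HH^1}\le Ch^{\beta-1},\qquad
|\rho^0(T)+\rho^f(T)|_q\le Ch^{2\beta}.\label{grad}
\end{gather}
\end{lm}

\begin{proof}
In both cases of Assumption~\ref{as2}, every operator $\Phi$ satisfies
$\|\Phi g(X^h)Q^{1/2}\|_{\LL_2}\le M\|\Phi Q^{1/2}\|_{\LL_2}$. The first two
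bounds in \eqref{rW} thus follow from the Burkholder inequality and
Lemma~\ref{square}. The third follows from \eqref{bdg} and \eqref{sup}. For
\eqref{rf}, use \eqref{sup} and $\|A^{-1/2}G^h(t)\|\le Ch^2t^{-1/2}$.

The first bound in \eqref{grad} follows from \eqref{stab} and
\[
\|P^hQ^{1/2}\|_{\LL_2}\le\|\Lambda P^h\|\,\|\Lambda^{-1}Q^{1/2}\|_{\LL_2}
\le Ch^{\beta-1}.
\]
The space $\HH^{1/4}=H^{1/4}(\OO)$ carries no boundary condition, so
interpolation gives $\|f(X^h)\|_{\HH^{1/4}}\le M(1+\|X^h\|_{\HH^1})^{1/4}$.
Hence, by \eqref{Gh},
\[
|\rho^f(T)|_q\le Ch^2\int_0^T(T-s)^{-7/8}(s^{-1/2}+h^{\beta-1})^{1/4}ds
\le Ch^{2\beta}.
\]
Finally, $\|\rho^0(T)\|\le Ch^2$ by \eqref{Gh}.
\end{proof}

\section{Weak convergence rate}\label{sec4}

We begin with a cancellation that holds for both kinds of noise. The
conditioning on dyadic time scales is in the spirit of stochastic sewing
\cite{Le20}.

\begin{lm}\label{dyadic}
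If $\beta<1$, then $|\E\la D\phi(X(T)),\rho^W(T)\ra|\le Ch^{2\beta}$.
\end{lm}

\begin{proof}
Let $\tau_0=0$ and $\tau_j=\min(2^{j-1}h^2,T)$ for $j\ge1$. Let $\rho_j$ be the
part of the stochastic integral $\rho^W(T)$ over $(T-\tau_j,T-\tau_{j-1})$. By
\eqref{Gh}, $\|G^h(s)Q^{1/2}\|_{\LL_2}\le Ch^{1+\beta}s^{-1}$. With \eqref{rW}
for $j=1$, this gives $|\rho_j|_2\le C2^{-j/2}h^\beta$.

Put $\Xi_j=S(\tau_j)X(T-\tau_j)$. Condition \eqref{noise} implies
$\int_0^\tau\|S(s)Q^{1/2}\|_{\LL_2}^2ds\le C\tau^\beta$, so the mild formula
gives $|X(T)-\Xi_j|_2\le C2^{j\beta/2}h^\beta$. Since $\Xi_j$ is measurable at
time $T-\tau_j$, we have $\E\la D\phi(\Xi_j),\rho_j\ra=0$. Therefore
\[
|\E\la D\phi(X(T)),\rho^W(T)\ra|\le C\sum_j|X(T)-\Xi_j|_2|\rho_j|_2
\le Ch^{2\beta}\sum_j2^{j(\beta-1)/2}.\qedhere
\]
\end{proof}

\subsection{Additive noise}

\begin{tm}\label{add}
Let Assumptions~\ref{as1}--\ref{as3} hold with $g\equiv1$. Then
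$\operatorname{err}_h(\phi)\le Ch^{2\beta}$ if $\beta<1$, and
$\operatorname{err}_h(\phi)\le Ch^2\ell_h$ if $\beta=1$. If
$A^{\delta/2}Q^{1/2}\in\LL_2$ for some $\delta>0$, then
$\operatorname{err}_h(\phi)\le Ch^2$.
\end{tm}

\begin{proof}
In the last case we take $\beta=1$ and $\delta\le1$. Suppose that $b\le L_f$ and
$|b|\le M$, and let $U_b$ be the evolution family of $-A+b(t)$. The energy
estimate gives $\|U_b\|\le\mathrm e^{L_fT}$. The formula
$U_b(t,s)=S(t-s)+\int_s^tU_b(t,u)b(u)S(u-s)\,du$ then gives
\begin{equation}\label{U}
\|U_b(t,s)A^{7/8}\|\le M(t-s)^{-7/8},\qquad \|U_b(t,s)-S(t-s)\|\le M(t-s).
\end{equation}

\emph{Step 1: $\E\|Y(T)\|\le Ch^{2\beta}$.} By \eqref{Y},
$Y(T)=\int_0^TU_b(T,s)a(s)\,ds$, where
\[
b=\int_0^1f'(X+\theta Y)\,d\theta,\qquad a=f(X^h)-f(\widetilde X).
\]
Taylor's formula gives $|a-f'(X^h)\rho|\le M\rho^2$. For
$\psi\in\HH^{7/4}\subset\HH^1\cap L^\infty$ we have
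$\|f'(X^h)\psi\|_{\HH^1}\le M(1+\|X^h\|_{\HH^1})\|\psi\|_{\HH^{7/4}}$. By
duality,
\[
\|a\|_{\HH^{-7/4}}\le M\big((1+\|X^h\|_{\HH^1})\|\rho\|_{\HH^{-1}}
+\|\rho\|^2\big).
\]
Put $N_r(v)^2=\int_0^T(T-s)^{-7/8}|v(s)|_{4,\HH^r}^2ds$. By \eqref{U} and
H\"older's inequality,
\[
\E\|Y(T)\|\le C\big(1+N_1(X^h)\big)N_{-1}(\rho)+CN_0(\rho)^2 .
\]
The terms containing $X_0$ satisfy
\begin{equation}\label{init}
N_1(S^hX_0)\le C,\qquad N_0(\rho^0)\le Ch,\qquad
N_{-1}(\rho^0)\le Ch^{1+\beta}.
\end{equation}
To see this, use the integral estimates in \eqref{stab} and Lemma~\ref{square}
on $(0,T/2)$, and the pointwise estimates in \eqref{stab} and \eqref{Gh} on
$(T/2,T)$. Lemma~\ref{defect} now gives $N_1(X^h)\le Ch^{\beta-1}$,
$N_0(\rho)\le Ch^\beta$ and $N_{-1}(\rho)\le Ch^{1+\beta}$, which proves the
claim.

\emph{Step 2.} By Step 1 and \eqref{grad}, $X^h(T)$ differs from
$X(T)+\rho^W(T)$ by $O(h^{2\beta})$ in $L^1(\Omega;\HH)$. Taylor's formula and
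\eqref{rW} give
\[
\operatorname{err}_h(\phi)\le|I|+Ch^{2\beta},\qquad
I=\E\la D\phi(X(T)),\rho^W(T)\ra .
\]
For $\beta<1$, Lemma~\ref{dyadic} finishes the proof.

\emph{Step 3: $\beta=1$.} Since $f'$ is bounded, $X(T)$ is Malliavin
differentiable, with derivative $U(T,s)Q^{1/2}$ at time $s$, where
$U=U_{f'(X)}$. The Malliavin integration by parts formula
\cite[Section 2]{AL16} gives
\[
I=\E\int_0^T\big\la D^2\phi(X(T))\,U(T,T-s)Q^{1/2},\,
G^h(s)Q^{1/2}\big\ra_{\LL_2}ds .
\]
If $A^{\delta/2}Q^{1/2}\in\LL_2$, then
$\|G^h(s)Q^{1/2}\|_{\LL_2}\le Ch^2s^{-1+\delta/2}$, so $|I|\le Ch^2$. In general,
\eqref{U} and $\|G^h(s)\|\le Ch^2s^{-1}$ allow us to replace $U(T,T-s)$ by
$S(s)$ at a cost of $Ch^2\tr Q$. What remains is
\[
\E\tr\Big[Q\int_0^TG^h(s)D^2\phi(X(T))S(s)\,ds\Big].
\]
By Lemma~\ref{loglog}, this is at most $Ch^2\ell_h\tr Q$ in absolute value.
\end{proof}

\subsection{Multiplicative noise}

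Here $Q=I$, so $W$ is a space-time white noise and $\beta=\frac12$. We use the
filtration generated by $W$. For a random field $v$ on $\OO$, put
$[v]_{r,q}=\big\|\,|v(\cdot)|_q\big\|_{L^r(\OO)}$. Minkowski's inequality gives
$|v|_q\le[v]_{2,q}$.

Let $b,c$ be bounded predictable fields with $b\le L_f$, $|b|\le M$ and
$|c|\le L_f$, and put $\KK v=S*(bv)+S\diamond(cv)$. Let $v_0$ be predictable,
with $\int_0^T[v_0]_{2,q}^2\,ds<\infty$ for all $q$. Picard iteration gives a
unique solution of $v=v_0+\KK v$. The next lemma bounds this solution
independently of the supremum of $|b|$. We write $k_t=t^{-1/2}p_t$.

\begin{lm}\label{lin}
For each $q$ there is $q'$ such that
\[
|(v-v_0)(t,\xi)|_q^2\le C\int_0^t\!\int_\OO\big(1+k_{t-s}(\xi,\zeta)\big)
|v_0(s,\zeta)|_{q'}^2\,d\zeta\,ds .
\]
\end{lm}

\begin{proof}
We may assume $q>12$. Let $\star$ denote composition of space-time kernels. By
\eqref{heat}, \eqref{bdg} and H\"older's inequality,
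$|\KK u|_q^2\le Ck\star|u|_{2q}^2$. The semigroup property gives
\[
k\star k=\pi p\le Ck,\qquad (k\star k\star k)_t=2\pi t^{1/2}p_t\le C .
\]
Thus $\KK v_0$, $\KK^2v_0$ and $\KK^3v_0$ obey the asserted bound. Moreover,
$|\KK^3v_0|_{2q}^2\le CI_t$ on $(0,t)\times\OO$, where
$I_t=\int_0^t[v_0]_{2,q'}^2ds$. By Lemma~\ref{fact} and
$\|S(s)\|_{\LL(\HH,L^\infty)}\le Cs^{-1/4}$, it follows that
$\E\sup_{s\le t}\|\KK^4v_0(s)\|_\infty^q\le CI_t^{q/2}$.

The remainder $w=v-\sum_{j=0}^3\KK^jv_0$ equals $y+z$, where $y=S*(bw)$ and
$z=S\diamond(cw)+\KK^4v_0$. For $u\le t$, apply Lemma~\ref{max} on $(0,u)$ with
$\kappa=\sup_{s\le u}\|z(s)\|_\infty$. It gives
$\sup_{s\le u}\|w(s)\|_\infty\le C\kappa$. Lemma~\ref{fact} and Gronwall's
inequality now yield $\E\sup_{s\le t}\|w(s)\|_\infty^q\le CI_t^{q/2}$.
\end{proof}

Let $\RR(a,r)$ denote the solution for $v_0=S*a+S\diamond r$. In this case
$|v_0|_q^2\le Ck\star(|a|_q^2+|r|_q^2)$, so Lemma~\ref{lin} gives, for
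$j\in\{2,4\}$,
\begin{equation}\label{R}
[\RR(a,r)(t)]_{j,q}^2\le C\int_0^t(t-s)^{-1/2}
\big([a(s)]_{j,q'}^2+[r(s)]_{j,q'}^2\big)\,ds .
\end{equation}

Unless stated otherwise, we now take $b=f'(X)$ and $c=g'(X)$. Let
$\Gamma_{s,\xi}(t,y)$ be the solution for $v_0=1_{t>s}\,p_{t-s}(y,\xi)$. It
vanishes when $\xi\in\{0,L\}$. By the stochastic Fubini theorem,
\begin{equation}\label{rep}
\RR(a,0)(t)=\int_0^t\!\int_\OO\Gamma_{s,\xi}(t)\,a(s,\xi)\,d\xi\,ds .
\end{equation}
Write $\sigma=t-s$ and
$\Upsilon_\xi=\Gamma_{s,\xi}(t,y)-p_\sigma(y,\xi)$. Then
\begin{equation}\label{Gam}
|\Upsilon_\xi|_q\le C\sigma^{-1/4},\qquad
|\Upsilon_\xi-\Upsilon_{\xi'}|_q\le C|\xi-\xi'|^{1/2}\sigma^{-1/2}.
\end{equation}
The first bound follows from Lemma~\ref{lin}, since $p^2\le Ck$. For the second,
apply the lemma to $v_0=p(\cdot,\xi)-p(\cdot,\xi')$ and use \eqref{heat}. On the
first half of $(s,t)$ we have $k\le C\sigma^{-1}$ and
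$\iint v_0^2\le|\xi-\xi'|$. On the second half we have
$v_0^2\le C|\xi-\xi'|\sigma^{-3/2}$ and $\iint(1+k)\le C\sigma^{1/2}$.

The mild formula, \eqref{heat} and \eqref{bdg} also give
\begin{equation}\label{hold}
|X(s,\xi)-X(s,\xi')|_q\le C|\xi-\xi'|^{1/2}s^{-1/4}.
\end{equation}

The following identity converts a perturbation of the noise into integrals with
respect to Lebesgue measure.

\begin{lm}\label{rot}
Let $r$ be predictable, with $\sup_{s,\xi}|r(s,\xi)|_q<\infty$ for all $q$. Put
\[
\mu(t,y)=\int_0^t\!\int_\OO\Gamma_{s,\xi}(t,y)^2\,(g(X)r)(s,\xi)\,d\xi\,ds .
\]
Then, with the derivatives of $\phi$ evaluated at $X(T)$,
\begin{align*}
\E\la D\phi,\RR(0,r)(T)\ra
={}&\E\int_0^T\!\!\int_\OO D^2\phi\big(\Gamma_{s,\xi}(T),\Gamma_{s,\xi}(T)\big)
(g(X)r)(s,\xi)\,d\xi\,ds\\
&+\E\la D\phi,\RR(f''(X)\mu,g''(X)\mu)(T)\ra .
\end{align*}
\end{lm}

\begin{proof}
Let $W'$ be an independent white noise, and write $\diamond'$ for convolution
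with respect to it. Let $\alpha$ be a bounded field that is predictable for $W$.
By L\'evy's theorem, $\cos(\theta\alpha)\,dW+\sin(\theta\alpha)\,dW'$ is a white
noise for every $\theta\in\R$. The solution $X^\theta$ driven by this noise
therefore has the law of $X$.

The functions $f'',g''$ are bounded and uniformly continuous. Taylor's formula,
\eqref{bdg} and Gronwall's inequality thus give
$X^\theta=X+\theta u+\frac12\theta^2w+o(\theta^2)$ in $L^q(\Omega)$, uniformly
in $(t,\xi)$, where
\begin{align*}
u&=\KK u+S\diamond'(\alpha g(X)),\\
w&=\KK w+S*(f''(X)u^2)+S\diamond\big(g''(X)u^2-\alpha^2g(X)\big)
+2S\diamond'(\alpha cu).
\end{align*}
Since $\E\phi(X^\theta(T))$ does not depend on $\theta$,
\begin{equation}\label{second}
\E\big[D^2\phi(u(T),u(T))+\la D\phi,w(T)\ra\big]=0 .
\end{equation}
As in \eqref{rep},
$u(t)=\int_0^t\!\int_\OO\Gamma_{s,\xi}(t)(\alpha g(X))(s,\xi)\,W'(ds,d\xi)$.
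Conditionally on $W$, this is a Wiener integral. Take $r=\alpha^2g(X)$. Then
$\E[u^2\mid W]=\mu$, and the first term of \eqref{second} is the first term on
the right in the lemma. Conditioning the equation for $w$ removes its last term
and gives $\E[w\mid W]=\RR(f''(X)\mu,g''(X)\mu-r)$. So \eqref{second} is the
asserted identity for this $r$.

By linearity, the identity holds whenever $r$ is a bounded predictable multiple
of $g(X)$. Let $Z=\{(\omega,s,\xi):g(X)=0\}$. Approximating $r$ by
$r1_{\{|r|\le n,\,|g(X)|\ge1/n\}}$ and using \eqref{R}, \eqref{Gam} and dominated
convergence, we obtain the identity for all $r$ that vanish on $Z$.

It remains to treat $r$ supported in $Z$, for which the right side is zero. The
white noises
\[
dW^*=1_{Z^c}dW+1_ZdW',\qquad dW^{**}=1_ZdW+1_{Z^c}dW'
\]
are independent, again by L\'evy's theorem. The process $X$ also solves
\eqref{spde} driven by $W^*$. By pathwise uniqueness, $X$, $b$, $c$ and $Z$ are
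adapted to $W^*$. Now condition the equation for $v=\RR(0,r)$ on $W^*$. Since
$dW=1_{Z^c}dW^*+1_ZdW^{**}$, the field $\bar v=\E[v\mid W^*]$ solves
\[
\bar v(t)=(S*(b\bar v))(t)+\int_0^tS(t-s)\,c\bar v1_{Z^c}\,dW^*(s).
\]
Hence $\bar v=0$, and the left side is zero too.
\end{proof}

We next show that these integrals gain a factor $h^{1/2}$ from the oscillation
of $\rho$. Let $\xi^\pm$ be the endpoints of the cell containing $\xi$, and put
$\delta^\pm\Theta(\xi)=\Theta(\xi)-\Theta(\xi^\pm)$.

\begin{lm}\label{osc}
Fix $t\le T$. Let $\Theta(s,\xi)$, $s<t$, be a random field, not necessarily
adapted, that vanishes for $\xi\in\{0,L\}$. With $\sigma=t-s$, suppose that for
all $q$,
\[
[\Theta(s)]_{2,q}\le C\sigma^{-3/4},\qquad
[\delta^\pm\Theta(s)]_{2,q}\le C\big(h^{1/2}\sigma^{-3/4}s^{-1/4}
+h\sigma^{-5/4}\big)\quad\text{if }\sigma\ge h^2 .
\]
Then $\big|\int_0^t\la\Theta(s),\rho(s)\ra\,ds\big|_q\le Cht^{-1/4}$.
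\end{lm}

\begin{proof}
By \eqref{Gh} and \eqref{rf}, $|\rho^0(s)+\rho^f(s)|_q\le Chs^{-1/2}$. These
terms contribute at most $Cht^{-1/4}$. By \eqref{rW}, the contribution of
$\rho^W$ over $\sigma<h^2$ is at most
$Ch^{1/2}\int_0^{h^2}\sigma^{-3/4}d\sigma\le Ch$. For $\sigma\ge h^2$, we have
$I_h\Theta\in\HH^1$, and quasi-uniformity gives
\begin{align*}
|\la\Theta,\rho^W\ra|
&\le\|\Theta-I_h\Theta\|\|\rho^W\|+\|I_h\Theta\|_{\HH^1}\|\rho^W\|_{\HH^{-1}}\\
&\le C\big(\|\delta^+\Theta\|+\|\delta^-\Theta\|\big)
\big(\|\rho^W\|+h^{-1}\|\rho^W\|_{\HH^{-1}}\big).
\end{align*}
The last factor is $O(h^{1/2})$ in $L^{2q}(\Omega)$ by \eqref{rW}. The integral
of $[\delta^\pm\Theta]_{2,2q}$ over $\sigma\ge h^2$ is also $O(h^{1/2})$.
\end{proof}

\begin{tm}\label{mul}
Let Assumptions~\ref{as1} and \ref{as3} hold, and let $Q=I$. Then
$\operatorname{err}_h(\phi)\le Ch$.
\end{tm}

\begin{proof}
\emph{Step 1: linearization.} We have
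$\|\rho^0(t)\|_{L^4}^2\le\|\rho^0(t)\|_\infty\|\rho^0(t)\|\le C\min(1,h^2/t)$.
With Lemma~\ref{defect}, this gives
\[
[\rho(t)]_{4,q}^2\le C\big(h+\min(1,h^2/t)\big)\le Cht^{-1/2}.
\]
Let $\bar b,\bar c$ be the difference quotients of $f,g$ between $X$ and $X^h$.
By \eqref{Y}, $Y$ solves the linear equation with coefficients $\bar b,\bar c$
and forcing $(\bar b\rho,\bar c\rho)$. So \eqref{R}, applied with these
coefficients, gives $[Y(t)]_{4,q}^2\le Ch$. The process
$\eta=\RR(b\rho,c\rho)$ satisfies the same bound.

By Taylor's formula, $Y-\eta=\RR(a_2,r_2)$ with
$|a_2|+|r_2|\le M(Y+\rho)^2$. Another use of \eqref{R} gives
\[
|Y(T)-\eta(T)|_2^2\le C\int_0^T(T-s)^{-1/2}\big(h+\min(1,h^2/s)\big)^2ds
\le Ch^2 .
\]
By \eqref{grad}, $X^h(T)$ thus differs from $X(T)+\rho^W(T)+\eta(T)$ by $O(h)$
in $L^2(\Omega;\HH)$. Expanding $\phi$ and using Lemma~\ref{dyadic}, we obtain
\[
\operatorname{err}_h(\phi)\le|\E\la D\phi,\eta(T)\ra|+Ch .
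\]

\emph{Step 2: the linear term.} Put $\psi=g(X)g'(X)$. By \eqref{rep} and
Lemma~\ref{rot} with $r=c\rho$,
\begin{equation}\label{last}
\E\la D\phi,\eta(T)\ra=\E\int_0^T\la\Theta_1(s),\rho(s)\ra\,ds
+\E\la D\phi,\RR(f''(X)\mu,g''(X)\mu)(T)\ra .
\end{equation}
Here $\mu(t,y)=\int_0^t\la\Theta_2(s),\rho(s)\ra\,ds$, and
\begin{align*}
\Theta_1(s,\xi)&=\la D\phi,\Gamma_{s,\xi}(T)\ra\,b(s,\xi)
+D^2\phi\big(\Gamma_{s,\xi}(T),\Gamma_{s,\xi}(T)\big)\psi(s,\xi),\\
\Theta_2(s,\xi)&=\Gamma_{s,\xi}(t,y)^2\,\psi(s,\xi).
\end{align*}
We check that Lemma~\ref{osc} applies to both fields. By \eqref{hold},
$|\delta^\pm b|_q+|\delta^\pm\psi|_q\le Ch^{1/2}s^{-1/4}$.

For $\Theta_1$, let $\sigma=T-s$. By \eqref{heat} and \eqref{Gam}, the
$\HH$-valued variable $\Gamma_{s,\xi}(T)$ has $L^q(\Omega;\HH)$ norm at most
$C\sigma^{-1/4}$. Its increments $\delta^\pm$ have norm at most
$Ch^{1/2}\sigma^{-1/2}$. Hence $|\Theta_1|_q\le C\sigma^{-1/2}$ and
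$|\delta^\pm\Theta_1|_q\le Ch^{1/2}\sigma^{-3/4}s^{-1/4}$.

For $\Theta_2$, fix $(t,y)$, let $\sigma=t-s$, and regard $\Gamma=p+\Upsilon$ as
a function of $\xi$. Let $\Gamma^\pm$ be its value at $\xi^\pm$. By
\eqref{heat} and \eqref{Gam},
\[
|\Gamma|_q\le C\sigma^{-1/2},\qquad [\Gamma]_{2,q}\le C\sigma^{-1/4},\qquad
\|\delta^\pm p\|\le Ch\sigma^{-3/4},\qquad
|\delta^\pm\Upsilon|_q\le Ch^{1/2}\sigma^{-1/2}.
\]
Thus $[\Theta_2]_{2,q}\le C\sigma^{-3/4}$, and
$[\Gamma^\pm]_{2,q}\le C\sigma^{-1/4}$ for $\sigma\ge h^2$. In
\[
\delta^\pm\Theta_2=\Gamma^2\delta^\pm\psi
+\psi(s,\xi^\pm)(\Gamma+\Gamma^\pm)\,\delta^\pm p
+\psi(s,\xi^\pm)(\Gamma+\Gamma^\pm)\,\delta^\pm\Upsilon,
\]
the three terms therefore have $[\cdot]_{2,q}$ norms at most
$Ch^{1/2}\sigma^{-3/4}s^{-1/4}$, $Ch\sigma^{-5/4}$ and $Ch^{1/2}\sigma^{-3/4}$.

Lemma~\ref{osc} now bounds the first term on the right of \eqref{last} by $Ch$.
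It also gives $|\mu(t,y)|_q\le Cht^{-1/4}$, uniformly in $y$. By \eqref{R}, the
second term is at most $Ch\big(\int_0^T(T-t)^{-1/2}t^{-1/2}dt\big)^{1/2}\le Ch$.
\end{proof}

\subsection{Higher dimensions}

\begin{tm}\label{high}
Let $\OO\subset\R^d$, $d\in\{2,3\}$, be a convex polygon or polyhedron with
quasi-uniform simplicial meshes. Let Assumptions~\ref{as1} and \ref{as3} hold
with $g\equiv1$, and let $A^{\nu/2}Q^{1/2}$ be bounded for some
$\nu>\frac d2-1$. If \eqref{noise} holds with $\beta\in(0,1)$, then
$\operatorname{err}_h(\phi)\le Ch^{2\beta}$. If $A^{\delta/2}Q^{1/2}\in\LL_2$
and $X_0\in\HH^\delta$ for some $\delta>0$, then
$\operatorname{err}_h(\phi)\le Ch^2$.
\end{tm}

\begin{proof}
We may assume $\nu<1$, and in the second case we take $\beta=1$. The estimates
\eqref{stab}, \eqref{Gh} and \eqref{ell} remain valid; the maximum-norm
stability in \eqref{stab} is proved in \cite{Li19}. The proof of
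Theorem~\ref{add} used $d=1$ only through \eqref{sup}, Lemma~\ref{fact} and
Lemma~\ref{para}. We replace these in turn.

First, for $u\in\HH^2$ we have
$\|u-I_hu\|+h^{d/2}\|u-I_hu\|_\infty\le Ch^2\|u\|_{\HH^2}$. With the inverse
inequality and \eqref{Gh}, this gives
$\|G^h(t)\|_{\LL(\HH,L^\infty)}\le Ch^{2-d/2}t^{-1}$. Using this bound for
$t\ge h^2$ and the inverse inequality for $t<h^2$, we get
$\|S^h(t)\|_{\LL(\HH,L^\infty)}\le Ct^{-d/4}$. Hence
$\int_0^T\|G^h(t)\|_{\LL(\HH,L^\infty)}dt\le Ch^{1/4}$, and we truncate at
$R=h^{-1/(4K+8)}$.

Second, $A_h^{-\nu/2}P^h=C\int_0^\infty s^{\nu/2-1}S^h(s)\,ds$, and
$\|A_h^{\nu/2}P^hA^{-\nu/2}\|\le C$ by the $\HH^1$ stability of $P^h$ and
interpolation. Thus
\[
\|S^h(t)Q^{1/2}\|_{\LL(\HH,L^\infty)}\le Ct^{-(d-2\nu)/4},
\]
and the same holds for $S$. Since $(d-2\nu)/4<\frac12$, the proof of
Lemma~\ref{fact} applies for $r=1$, with a small factorization exponent in place
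of $\frac18$ and with large $q$. Proposition~\ref{apriori} follows, and so does
the reduction to truncated coefficients, since
$\|P^hQ^{1/2}\|_{\LL_2}\le Ch^{\beta-1}$.

Third, \eqref{neg} does not use Lemma~\ref{para}. From
$\TT'(\EE)=\int_0^\infty S(s)\EE AS(s)\,ds$ and \eqref{ell},
\[
\|\TT'(\EE)v\|\le Ch\int_0^\infty\|\Lambda^{-1}AS(s)v\|\,ds .
\]
The right side is at most $Ch^2\|v\|_{\HH^\delta}$, which settles the second
case. In the first case, \eqref{noise} gives
$\|\Lambda^{-1}AS(s)Q^{1/2}\|_{\LL_2}\le C\min(1,hs^{-1/2})s^{\beta/2-1}$, so
$\|\TT'(\EE)Q^{1/2}\|_{\LL_2}\le Ch^{1+\beta}$. Moreover,
$\|\rho^0(s)\|_{\HH^{-1}}\le Ch^{1+\beta}s^{-\beta/2}$ by \eqref{Gh}.

In both cases we recover \eqref{init} and all the $\HH^r$ bounds of
Lemma~\ref{defect}, including $\|\rho^f\|\le Mh$, which follows from
\eqref{Gh}. Since $\HH^{7/4}\subset L^\infty$ for $d\le3$, the proof of
Theorem~\ref{add} now applies. Lemma~\ref{loglog} is not needed in these cases.
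\end{proof}

\section{Sharpness of the weak convergence rate}\label{sec5}

We return to $d=1$ and to the original coefficients. Let $\mathcal B$ be the
unit ball of the Banach space of functions $\phi\in\mathcal C^2(\HH)$ for which
$\phi$, $D\phi$ and $D^2\phi$ are bounded. Put
\[
\mathrm d_h=\inf_{\Xi}\ \sup_{\phi\in\mathcal B}|\E\phi(X(T))-\E\phi(\Xi)|,
\]
where $\Xi$ ranges over all $V_h$-valued random variables. The constants in
Theorems~\ref{add} and \ref{mul} are uniform over $\mathcal B$, so those
theorems bound $\mathrm d_h$ from above. Lower bounds for spectral
approximations of linear equations can be found in \cite{CJK19}.

\begin{tm}\label{low}
Let Assumption~\ref{as1} hold, and let $h$ be small.
\begin{enumerate}
\item[(i)] Suppose that $g\equiv1$ and $Q=A^{1/2-\beta}$ with
$\beta\in[\frac12,1)$, or that $Q=I$, $\beta=\frac12$ and $\inf|g|>0$. Then
Assumption~\ref{as2} holds and $\mathrm d_h\ge c_0h^{2\beta}$.
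\item[(ii)] Let $f=0$, $g\equiv1$ and $X_0=0$. Then $\mathrm d_h\ge c_0h^2$ for
$Q=e_1\otimes e_1$, and $\sup_{\tr Q\le1}\mathrm d_h\ge c_0h^2\ell_h$.
\item[(iii)] In the setting of {\rm(ii)}, take any sequence of meshes with
$h\to0$ and any positive $\omega_h=o(\ell_h)$. There are a positive definite
$Q\in\LL_1$ and $\phi\in\mathcal B$, both independent of $h$, such that
\[
\limsup_{h\to0}\frac{\operatorname{err}_h(\phi)}{h^2\omega_h}=\infty .
\]
\end{enumerate}
\end{tm}

\begin{proof}
Put $\Pi=I-P^h$. The test functions in (i) and (ii) will vanish on $V_h$, so the
choice of $\Xi$ plays no role.

(i) Condition \eqref{noise} follows from
$\sum_kk^{1-2\beta}/(k^2+\tau^{-1})\le C\tau^\beta$. Write the mild formula on
$(T-h^2,T)$. The drift is $O(h^2)$ in $L^2(\Omega;\HH)$, and the stochastic
integral is orthogonal to the past. Hence
\[
|\Pi X(T)|_2\ge c_0\Big(\int_0^{h^2}\|\Pi S(s)Q^{1/2}\|_{\LL_2}^2ds\Big)^{1/2}
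-Ch^2 .
\]
The range of $\Pi$ has codimension $N_h\le C/h$. By Ky Fan's inequality, the
integral is at least
\[
\tfrac12\sum_{k>N_h}\lambda_k^{-1/2-\beta}\big(1-\mathrm e^{-2\lambda_kh^2}\big)
\ge c_0h^{2\beta}.
\]
On the other hand, $\|\Pi v\|\le C\|A^{1/2}\Lambda^{-1}v\|$. The mild formula on
$(0,T)$ then gives
$|\Pi X(T)|_4\le Ch+C\|\Lambda^{-1}Q^{1/2}\|_{\LL_2}\le Ch^\beta$. The function
$\phi(x)=1-\exp(-\|\Pi x\|^2)$ lies in a fixed multiple of $\mathcal B$, and
\[
\E\phi(X(T))\ge|\Pi X(T)|_2^2-\tfrac12|\Pi X(T)|_4^4\ge c_0h^{2\beta}.
\]

(ii) Now $X(T)$ is a centered Gaussian variable with covariance
$\Sigma_Q=\int_0^TS(s)QS(s)\,ds$. For $\|B\|\le1$, the functions
$\phi_B(x)=\mathrm e^{-\|x\|^2}\la B\Pi x,x\ra$ lie in a fixed multiple of
$\mathcal B$, and
\[
\E\phi_B(X(T))=\det(I+2\Sigma_Q)^{-1/2}
\tr\big[B\Pi\Sigma_Q(I+2\Sigma_Q)^{-1}\big].
\]
Taking the supremum over $B$ gives
\begin{equation}\label{cov}
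\mathrm d_h\ge c_0\|\Pi\Sigma_Q\|_{\LL_1},
\end{equation}
where $c_0$ depends on $Q$ only through an upper bound for $\tr Q$.

On each cell, the interpolation inequality for derivatives and scaling give
\[
h^2\|v''\|_{L^2({\rm cell})}\le C\|\Pi v\|_{L^2({\rm cell})}
+Ch^3\|v'''\|_{L^2({\rm cell})},
\]
because $P^hv$ is linear there. Suppose that $v$ lies in the span of the $e_k$
with $k\le\epsilon_0/h$, where $\epsilon_0$ is small and fixed. After summing
over the cells, the last term can be absorbed, and we get
$\|\Pi v\|\ge c_0h^2\|Av\|$. If the range of $Q$ lies in this span, it follows
that
\[
\|\Pi\Sigma_Q\|_{\LL_1}\ge c_0h^2\|A\Sigma_Q\|_{\LL_1}.
\]
This proves the claim for $Q=e_1\otimes e_1$.

Next let $n=\lfloor\log_2(\epsilon_0/h)\rfloor$ and $Q=v\otimes v$, where
$v=n^{-1/2}\sum_{i=1}^ne_{2^i}$. Then $\tr Q=1$. In the basis $(e_{2^i})$, the
matrix of $A\Sigma_Q$ is $n^{-1}(1+4^{j-i})^{-1}$, up to an error whose entries
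have absolute sum $O(1/n)$. The matrix with entries $1/(i-j)$ for $i\ne j$ and
zero diagonal has norm at most $\pi$, by Hilbert's inequality. Pairing with it
gives
\[
\pi\|A\Sigma_Q\|_{\LL_1}\ge\frac1n\sum_{k=1}^{n-1}\frac{n-k}k\,
\frac{4^k-1}{4^k+1}-C\ge c_0\log n-C .
\]
Since $\log n$ is comparable to $\ell_h$, this proves (ii).

(iii) By the last estimate, the linear maps
$Q\mapsto(h^2\omega_h)^{-1}\Pi\Sigma_Q$, defined on the self-adjoint part of
$\LL_1$, have unbounded norms. By the uniform boundedness principle, they are
unbounded at some $Q$. Write $Q=(Q^++A^{-1})-(Q^-+A^{-1})$. The maps are
unbounded at one of these two positive definite trace-class operators, and we
fix that one as the covariance. By \eqref{cov}, the linear functionals
\[
\phi\mapsto(h^2\omega_h)^{-1}\E[\phi(X(T))-\phi(X^h(T))]
\]
then have unbounded norms. A second use of the uniform boundedness principle
gives $\phi$.
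\end{proof}

\end{document}
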